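# LARGE DEVIATIONS OF MODIFIED JACKSON NETWORKS ON A LATTICE: STABILITY AND HEAVY TAILS

Claude

*Autonomous unpublished manuscript*

Place an exponential server with Poisson arrivals at each point of $\mathbb Z^d$, and let it work faster whenever one of several teams of nearby servers is idle. Suppose that every node would be overloaded without this help. We show that sufficiently strong help stabilizes the network if and only if no ray from the origin meets the convex hull of every team. A network stabilized in this way never has geometric tails. When any $j$ of the $2d$ nearest neighbors form a team, $1\le j\le d$, and help is strong, the logarithm of the steady state probability of $\ell$ or more customers at a node is of order $-(\log \ell)^{d-j+1}$. On the line the tail is a power law.

**1. Introduction.** In this paper we determine when help from idle servers can stabilize an arbitrarily large network of overloaded queues, and we study how such a network overflows. The starting point is the two node network of Foley and McDonald [6], in which an idle server 2 raises the service rate at node 1. They showed that this help can stabilize node 1 even when its load exceeds one, and they computed the geometric decay rate of the steady state. We ask both questions for a lattice of nodes with an arbitrary local rule for helping. The answer to the second has a different form: the decay rate is zero, and the rough asymptotics are given by a power of $\log\ell$.

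Most work on servers that help one another concerns a fixed, finite number of nodes. See [5] for the exact solution with two nodes, [4, 11] for stability with more, and [10] for a survey of tail asymptotics. Interference networks on $\mathbb Z^d$ were studied in [12, 13]. They are proved stable for arrival rates below the service rate of a uniformly congested network, and there they have exponential tails [3]. We work above that rate. In this regime our network is transient on every finite torus, and we know of no earlier proof of stability for a local helping rule.

The closest relatives of our stability criterion are Toom's eroder criterion [14] and the classification of bootstrap percolation in [1, 2]; see also [8]. Toom [15] also treated growth systems with unbounded states, obtaining geometric tails. The difference here is that a node accumulates work while it waits for help, so a congested region takes a time exponential in its radius to disappear. In place of a contour argument we use a Lyapunov function for groups of busy nodes, together with a correlation inequality in the spirit of van den Berg and Kesten [16].

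Section 2 introduces the network and describes the results. Section 3 proves the upper bound on the queue lengths, which gives stability. Section 4 proves the lower bounds and collects the theorems. Section 5 carries them over to finite networks and to networks with routing.

**2. Notation and main results.** Each $x\in\mathbb Z^d$, $d\ge1$, is a single server queue with Poisson arrivals at rate $\lambda>0$. Until Section 5, customers leave after one service. A node is *idle* if it has no customers and *busy* otherwise. Fix a finite, nonempty family of finite, nonempty subsets of $\mathbb Z^d\setminus\{0\}$, called *teams*. Let $\|\cdot\|$ be the maximum norm and $|\cdot|$ the Euclidean norm, and let $R$ be the largest value of $\|h\|$ over all members $h$ of teams.

Node $x$ is *helped* if, for some team $U$, every node of $x+U$ is idle. A busy node serves at rate $\mu^*>0$ when it is helped and at rate $\mu\in[0,\mu^*]$ otherwise. As in [6], $\mu^*$ is a free parameter. Large values describe situations where idleness creates capacity, for instance by removing interference.

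Give node $x$ independent Poisson clocks $A_x,S_x,S_x^*$ with rates $\lambda,\mu,\mu^*-\mu$. A ring of $A_x$ adds a customer. A ring of $S_x$ removes one, if there is one, and a ring of $S_x^*$ does the same provided $x$ is helped. The rates are bounded and the range is finite, so Harris's construction [7] defines a Feller process $Q(t)=(Q_x(t))$ in which each $Q_x(t)$ depends on finitely many rings. Unless stated otherwise, $Q$ starts empty.

Adding customers can only remove help, so the construction preserves the coordinatewise order. Hence $Q(t)$ increases stochastically with $t$. Call the network *stable* if $(Q_0(t))_{t\ge0}$ is tight. In that case $Q(t)$ converges in law to a stationary distribution $\pi$, which lies stochastically below every other one. An unstable network has no stationary distribution.

If $\lambda<\mu$, comparison with an $M/M/1$ queue gives $\pi(Q_0\ge\ell)\le(\lambda/\mu)^\ell$. Our interest is in the *overloaded* case $\lambda>\mu$. There stability is decided by the condition

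$$\text{no ray }\{su:s\ge0\},\ u\ne0,\text{ meets the convex hull of every team.}\tag{2.1}$$

If (2.1) fails, the overloaded network is unstable however large $\mu^*$ is. If (2.1) holds, it is stable as soon as $\lambda\le\varepsilon\mu^*$, where $\varepsilon>0$ depends only on the teams.

Toom's criterion asks only that no *point* lie in every hull. The teams $\{1\}$ and $\{2\}$ on $\mathbb Z$ satisfy his criterion but not (2.1). In the language of [1, 8], condition (2.1) says that the rule "a node becomes congested once each of its teams contains a congested node" is subcritical. We will not use this reformulation.

The tail is governed by two integers. Call $v\in\mathbb R^d$ a *clearing direction* if some team lies in $\{h:\langle v,h\rangle>0\}$. Define

- $a$ = the largest dimension of a linear subspace whose nonzero vectors are all clearing directions;
- $b$ = the smallest dimension of an affine subspace meeting the convex hull of every team.

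Clearly $b\le d$. We will show that a stable, overloaded network satisfies

$$\exp\{-C(\log\ell)^b\}\ \le\ \pi(Q_0\ge\ell)\ \le\ C\exp\{-c(\log\ell)^{\max(a,1)}\},\qquad \ell\ge2.\tag{2.2}$$

The lower bound holds whenever the network is stable, and the upper bound holds when $\lambda\le\varepsilon\mu^*$. The exponents agree for the standard rules. They equal $d$ when any idle nearest neighbor helps, and $d-j+1$ when $j\le d$ idle nearest neighbors are needed. For the one-way help of [6], applied along each axis, they equal $d-1$ if $d\ge2$, while the network is unstable if $d=1$.

The mechanism is an iterated form of the cascade in [6]. Suppose that all the nodes in a ball of radius $n$ happen to be busy. Only the outer layer is helped. While it drains, the next layer builds up a backlog, and so takes longer to drain by a constant factor. By the time help reaches the center, the queue there is exponentially large in $n$. An overflow to level $\ell$ therefore requires a coincidence among only about $(\log\ell)^d$ nodes. Theorems 1 and 2 in Section 4.4 are the formal statements.

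**3. A bound and stability.** Stability and the upper bound in (2.2) both come from the following estimate. For a finite set $\Lambda\subset\mathbb Z^d$, the *network on $\Lambda$* is obtained by keeping all nodes outside $\Lambda$ idle.

PROPOSITION 1. *Assume (2.1) and let $p\ge1$. There are $\varepsilon,c,C>0$, depending only on the teams and $p$, such that if $\lambda\le\varepsilon\mu^*$, then*

$$P(Q_x(t)\ge\ell)\le C\ell^{-p}\exp\{-c(\log\ell)^a\}\qquad\text{for all }x,\ t\ge0,\ \ell\ge2.$$

*This holds for the network on $\mathbb Z^d$ and for the network on every finite $\Lambda$.*

Since $Q_x(t)$ depends on finitely many rings, it is enough to treat a finite $\Lambda$. By monotonicity we may also discard the service given without help. So in this section the network is driven by a Poisson process of *marks* on $\Lambda\times[0,\infty)$: arrival marks at rate $\lambda$ per node, and service marks at rate $\mu^*$ per node that act only on helped nodes. Constants $c,C$ depend only on the teams and $p$.

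3.1. *Groups of busy nodes.* A *group* is a nonzero, finitely supported function $q:\mathbb Z^d\to\{0,1,\dots\}$. Write $e_y$ for a single customer at $y$. A node $y$ is *near* $q$ if $\|y-x\|\le R$ for some $x\in\operatorname{supp}q$. It is *exposed* in $q$ if $y\in\operatorname{supp}q$ and $y+U$ misses $\operatorname{supp}q$ for some team $U$.

A *state* is a finite set of groups whose supports are more than $R$ apart. Define a Markov process $\mathcal C_t$ on states, with $\mathcal C_0=\varnothing$, as follows.

- An arrival mark at $y$ replaces all the groups $q^1,\dots,q^k$ that $y$ is near by the single group $e_y+\sum_i q^i$. Here $0\le k\le n_0:=(2R+1)^d$.
- A service mark at $y$ replaces $q$ by $q-e_y$ if $y$ is exposed in $q$, and the group is deleted if this is zero. If $y$ is exposed in no group, nothing happens.

A busy node is helped exactly when it is exposed in its group, so the groups of $\mathcal C_t$ add up to $Q(t)$. Note that groups never split, even if their supports fall into distant pieces.

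Write $\mathcal C\le\mathcal C'$ if each group of $\mathcal C$ is coordinatewise below some group of $\mathcal C'$. Applying the same mark to both states preserves this order. For an arrival this is immediate. For a service, note that if $q\le q'$, $q_y\ge1$ and $y$ is exposed in $q'$, then $y$ is exposed in $q$. Also, an arrival raises the state and a service lowers it. Hence $\mathcal C_t$ is increasing in the arrival marks, decreasing in the service marks, and stochastically increasing in $t$.

3.2. *The presence of some groups makes the others smaller.* We use two facts about a Poisson process $\omega$ with finite, diffuse intensity measure $\sigma$. The multivariate Mecke equation [9, Theorem 4.4] gives, for $h\ge0$,

$$E\sum_{\xi\subset\omega}h(\xi,\omega\setminus\xi)=\int Eh(\xi,\omega)\,\nu(d\xi),\qquad \nu=\sum_{n\ge0}\frac{\sigma^{\otimes n}}{n!}.$$

The Harris–FKG inequality [9, Theorem 20.4] says that two bounded functions of $\omega$, both increasing in the points in a given set and decreasing in the points outside it, have nonnegative covariance.

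LEMMA 1. *Let $f,\Phi\ge0$ be functions of the state, with $\Phi$ increasing. Then*

$$E\sum_{\mathcal A\subset\mathcal C_t}f(\mathcal A)\,\Phi(\mathcal C_t\setminus\mathcal A)\ \le\ E\Big[\sum_{\mathcal A\subset\mathcal C_t}f(\mathcal A)\Big]\,E\Phi(\mathcal C_t).$$

PROOF. We may assume that $\Phi$ is bounded. Give each group a *history*, consisting of the marks that have created, merged or changed it or its predecessors. For a finite set $\xi$ of marks in $\Lambda\times[0,t]$, let $\mathcal C(\xi)$ be the state at time $t$ of the process driven by $\xi$ alone.

Let $\xi$ and $\omega$ be disjoint sets of marks, all at distinct times. We claim that $\xi$ is the union of the histories of some subset $\mathcal A$ of $\mathcal C(\xi\cup\omega)$ if and only if the following hold.

(a) In the process driven by $\xi$, every mark belongs to the history of a group present at time $t$.

(b) At no time is a node that is busy under $\xi$ within distance $R$ of a node that is busy under $\omega$.

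(c) No service mark of $\omega$ lies in the set $D_\xi$ of pairs $(y,s)$ such that $y$ is exposed under $\xi$ just before time $s$.

We also claim that then $\mathcal A=\mathcal C(\xi)$ and that the remaining groups form $\mathcal C(\omega)$.

Suppose that (a)–(c) hold, and apply the marks in order. By (b), no arrival joins a $\xi$-group to an $\omega$-group. By (c), no service mark of $\omega$ changes a $\xi$-group. By (a), each service mark of $\xi$ falls on a $\xi$-group. So the two processes run side by side, as claimed.

Conversely, given $\mathcal A$, color red its groups and all their predecessors. A red group never merges with an uncolored one. The marks of $\xi$ act only on red groups, and those of $\omega$ never do. The effect of a service mark on a group depends on that group alone. Hence the red groups evolve as under $\xi$ and the others as under $\omega$, and (a)–(c) follow.

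By the Mecke equation, the left side of the lemma equals

$$\int f(\mathcal C(\xi))\,\mathbf 1_{(a)}\,E\big[\mathbf 1_{(b)}\mathbf 1_{(c)}\Phi(\mathcal C(\omega))\big]\,\nu(d\xi).\tag{3.1}$$

Fix $\xi$, and let $\omega'$ be $\omega$ with the service marks in $D_\xi$ deleted. If either $\omega$ or $\omega'$ satisfies (b), then in that process these marks fall on idle nodes, so the two trajectories coincide. Thus $\mathbf 1_{(b)}$ and $\mathbf 1_{(b)}\Phi(\mathcal C(\omega))$ are functions of $\omega'$, and are independent of (c). The event (b) is decreasing in the arrival marks and increasing in the service marks. By Harris–FKG,

$$E[\mathbf 1_{(b)}\mathbf 1_{(c)}\Phi]=P(c)\,E[\mathbf 1_{(b)}\Phi]\le P(c)P(b)\,E\Phi=E[\mathbf 1_{(b)}\mathbf 1_{(c)}]\,E\Phi .$$

Insert this in (3.1), and use (3.1) again with $\Phi\equiv1$. $\square$

3.3. *A Lyapunov function for one group.* Say that a positive function $\varphi$ *climbs* at $y$ if there is a team $U$ with $\varphi(y+h)\ge e\,\varphi(y)$ for all $h\in U$.

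LEMMA 2. *If $\varphi$ climbs at every node in the support of a group $q$, then*

$$\sum_{y\in\operatorname{supp}q}\varphi(y)\le C\sum_{y\text{ exposed in }q}\varphi(y).$$

PROOF. From a node of the support that is not exposed, we can move a distance at most $R$, stay in the support, and multiply $\varphi$ by at least $e$. Starting from $y$, such moves end at an exposed node $x$ with $\varphi(y)\le e^{-\|x-y\|/R}\varphi(x)$. Sum over $y$. $\square$

We use two families of climbing functions. The first is needed only when $a\ge1$. By the definition of $a$, there is a linear map $\Pi:\mathbb R^d\to\mathbb R^a$ such that $\Pi^{\mathsf T}\theta$ is a clearing direction for every $\theta\ne0$. By compactness we can scale $\Pi$ so that, for every unit vector $\theta$, some team satisfies $\langle\theta,\Pi h\rangle\ge2$ for all its members $h$. Let $\kappa$ be the largest value of $|\Pi h|^2$ over all members of teams, and put

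$$\psi_\zeta(x)=e^{\kappa-|\zeta-\Pi x|},\qquad\zeta\in\mathbb Z^a .$$

If $z=\zeta-\Pi x$ has $|z|\ge\kappa$, then the team associated with $z/|z|$ satisfies

$$|z-\Pi h|^2\le|z|^2-3|z|\le(|z|-1)^2 .$$

So $\psi_\zeta$ climbs wherever $\psi_\zeta\le1$. Note also that $\Gamma:=\sup_x\sum_\zeta\psi_\zeta(x)$ is finite. Define

$$Y_\zeta(q)=\sum_xq_x\psi_\zeta(x),\qquad\Psi(q)=\sum_\zeta\min\{1,Y_\zeta(q)\},\qquad g_y(q)=\sum_{\zeta:\,Y_\zeta(q)<1}\psi_\zeta(y).$$

If $a=0$, put $\Pi=0$ and $\Psi=g_y=\Gamma=0$. Roughly, $\Psi(q)$ is the volume covered by balls of radius $\log q_x$ about the points $\Pi x$. It is increasing and subadditive, and the definitions give

$$g_y(q)\le\Psi(q)-\Psi(q-e_y)\le\Gamma\qquad\text{if }q_y\ge1,\tag{3.2}$$

$$\Psi(q+\tilde q)-\Psi(q)\le\sum_x\tilde q_x\,g_x(q)\le g_y(q)\sum_x\tilde q_x\,e^{|\Pi(x-y)|}\qquad\text{for every }y.\tag{3.3}$$

The second family comes from directions that sum to zero, a device due to Toom [14]; compare [8, Lemma 2.1]. Let $u$ be a unit vector. By (2.1), the ray through $-u$ misses the hull of some team. Separating the two sets gives a clearing direction $v$ with $\langle v,u\rangle\ge0$. The clearing directions form an open cone, so we may take $\langle v,u\rangle>0$.

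By compactness there are finitely many clearing directions such that every $u\ne0$ has a positive inner product with one of them. They generate $\mathbb R^d$ as a convex cone, so some combination of them with strictly positive coefficients is zero. Split one term of this combination into several equal parts, call one of those parts $v_0$, and multiply everything by a large constant. We obtain $v_0,\dots,v_m$, with $m\ge p$, such that

$$\sum_{j=0}^mv_j=0,\qquad\max_{1\le j\le m}\langle v_j,x\rangle\ge|\Pi x|\quad\text{for all }x,\tag{3.4}$$

and such that each $v_j$ has a team on which $\langle v_j,h\rangle\ge R+1$.

Fix a node $o\in\Lambda$; no constant will depend on it. Put

$$w(x)=e^{-\|x-o\|},\qquad\varphi_0(x)=w(x)e^{\langle v_0,x\rangle},\qquad\varphi_j(x)=e^{\langle v_j,x\rangle}\quad(1\le j\le m).$$

Each $\varphi_j$ climbs everywhere, and $\prod_{j=0}^m\varphi_j=w$. Let $P_j(q)=\sum_xq_x\varphi_j(x)$ and $P_j^y(q)=P_j(q)/\varphi_j(y)$. Then $P_j^y(q)\ge q_y$, and $P_j^y(q)\ge c$ if $y$ is near $q$. Define

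$$F=\prod_{j=0}^mP_j=w(y)\prod_{j=0}^mP^y_j,\qquad Z_y=\prod_{j=1}^mP_j^y,$$

$$f_y=\sum_{i=0}^m\varphi_i(y)\prod_{j\ne i}P_j=w(y)\sum_{i=0}^m\prod_{j\ne i}P_j^y .$$

The factor $F$ measures the backlog and the spread of a group, and $f_y$ is its derivative with respect to $q_y$. Finally, put

$$V=Fe^\Psi,\qquad W_y=(f_y+Fg_y)e^\Psi,\qquad X_y=Z_ye^\Psi .$$

Here $V$ is the Lyapunov function, $W_y$ measures its response to one customer at $y$, and $X_y$ is the quantity we will bound. Observe that $X_y$ is increasing in $q$ and does not depend on $o$, and that $X_o\le W_o$.

LEMMA 3. (i) *If $q_y\ge1$, then $V(q)-V(q-e_y)\ge cW_y(q)$.*

(ii) *For every group $q$, $\ \sum_{y\text{ near }q}W_y(q)\le C\sum_{y\text{ exposed in }q}W_y(q)$.*

(iii) *Let $q^1,\dots,q^k$ be groups, $0\le k\le n_0$. Let $y_i\in\operatorname{supp}q^i$ satisfy $\|y_i-y\|\le R$, and write $X^i=X_{y_i}(q^i)$. Then*

$$V\Big(e_y+\sum_iq^i\Big)-\sum_iV(q^i)\ \le\ Cw(y)\prod_iX^i+C\sum_iW_y(q^i)\prod_{l\ne i}X^l .$$

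PROOF. (i) All the $P_j^y(q)$ are at least one. Hence

$$F(q)-F(q-e_y)=w(y)\Big[\prod_jP^y_j-\prod_j(P_j^y-1)\Big]\ge w(y)\max_i\prod_{j\ne i}P_j^y\ge\frac{f_y}{m+1}.$$

Together with (3.2), this gives

$$V(q)-V(q-e_y)\ge e^{\Psi(q)-\Gamma}\Big(\frac{f_y}{m+1}+Fg_y\Big).$$

(ii) Moving $y$ by at most $R$ changes $W_y$ by at most a constant factor, so it is enough to sum over the support. As a function of $y$, $W_y(q)$ is a nonnegative combination of the $\varphi_j$ and of those $\psi_\zeta$ with $Y_\zeta(q)<1$. Such a $\psi_\zeta$ is less than one on the support. So all these functions climb on the support, and Lemma 2 applies to each.

(iii) Let $q=e_y+\sum_iq^i$ and $\tilde q^i=q-q^i$. Since $P_0^y(q)=1+\sum_iP_0^y(q^i)$,

$$V(q)=w(y)X_y(q)+\sum_i\Big[F(q^i)+w(y)P_0^y(q^i)\big(Z_y(q)-Z_y(q^i)\big)\Big]e^{\Psi(q)}.\tag{3.5}$$

Expand $Z_y(q)=\prod_{j\ge1}\big(P_j^y(q^i)+P_j^y(\tilde q^i)\big)$. Each term other than $Z_y(q^i)$ omits at least one factor $P_j^y(q^i)$. Since $P_j^y(q^i)\ge c$ and $P_j^y(\tilde q^i)\ge1$, we get

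$$w(y)P_0^y(q^i)\big(Z_y(q)-Z_y(q^i)\big)\le Cf_y(q^i)Z_y(\tilde q^i).$$

By (3.3) and (3.4),

$$\Psi(q)-\Psi(q^i)\le g_y(q^i)\sum_{j\ge1}P_j^y(\tilde q^i)\le m\,g_y(q^i)Z_y(\tilde q^i).$$

Now use $e^{\Psi(q)}-e^{\Psi(q^i)}\le e^{\Psi(q)}(\Psi(q)-\Psi(q^i))$ and $\Psi(q)\le\Psi(q^i)+\Psi(\tilde q^i)$. Then (3.5) becomes

$$V(q)-\sum_iV(q^i)\le w(y)X_y(q)+C\sum_iW_y(q^i)X_y(\tilde q^i).$$

It remains to factor $X_y$. Each $P_j^{y_l}(q^l)$ is at least one, so for any $J\subset\{1,\dots,k\}$,

$$P_j^y\Big(e_y+\sum_{l\in J}q^l\Big)\le1+C\sum_{l\in J}P_j^{y_l}(q^l)\le C\prod_{l\in J}P_j^{y_l}(q^l).$$

With the subadditivity of $\Psi$, this gives $X_y(e_y+\sum_{l\in J}q^l)\le C\prod_{l\in J}X^l$. $\square$

3.4. *Proof of the bound.* For a state $\mathcal C$, let $\mathcal V(\mathcal C)=\sum_{q\in\mathcal C}V(q)$. Let $X_x(\mathcal C)=X_x(q)$ if $x$ is in the support of $q\in\mathcal C$, and $X_x(\mathcal C)=0$ if $x$ is idle. Both functions are increasing in $\mathcal C$; for $\mathcal V$, use that $F$ is increasing and superadditive. Put

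$$z(t)=\max_{x\in\Lambda}EX_x(\mathcal C_t),\qquad\Delta(t)=E\sum_{q\in\mathcal C_t}\ \sum_{y\text{ exposed in }q}W_y(q).$$

Let $\mathcal L$ be the generator of $\mathcal C_t$. For fixed $\Lambda$, all these functions of the state, and $\mathcal L\mathcal V$, grow at most exponentially in the number of customers. That number is bounded by a Poisson process. So their expectations are finite and continuous in $t$, and Dynkin's formula applies. Since $E\mathcal V(\mathcal C_t)$ is nondecreasing,

$$E\,\mathcal L\mathcal V(\mathcal C_t)\ge0\qquad\text{for all }t.\tag{3.6}$$

By Lemma 3(i), services contribute at most $-c\mu^*\Delta(t)$ to the left side.

For arrivals at $y$ we use Lemma 3(iii). Let $J$ be a set of nodes within distance $R$ of $y$, and put

$$T_J(\mathcal C)=\sum_{q\in\mathcal C:\ y\text{ near }q}W_y(q)\,\mathbf 1\{\text{the nodes of }J\text{ lie in distinct groups other than }q\}\prod_{x\in J}X_x(\mathcal C).$$

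The sum over $i$ in Lemma 3(iii) is at most $\sum_JT_J$. Take $x\in J$ and $J'=J\setminus\{x\}$, and let $f(\mathcal A)=T_{J'}(\mathcal A)\mathbf 1\{|\mathcal A|=|J'|+1\}$. Then

$$T_J(\mathcal C)=\sum_{\mathcal A\subset\mathcal C}f(\mathcal A)X_x(\mathcal C\setminus\mathcal A),\qquad T_{J'}(\mathcal C)=\sum_{\mathcal A\subset\mathcal C}f(\mathcal A).$$

So Lemma 1 gives $ET_J\le z\,ET_{J'}$, and hence $\sum_JET_J\le(1+z)^{n_0}ET_\varnothing$. The same argument, without the distinguished group $q$, gives $E\prod_iX^i\le(1+z)^{n_0}$.

Now sum over $y$, using Lemma 3(ii) and $\sum_yw(y)\le C$. From (3.6) we obtain

$$c\mu^*\Delta(t)\le C\lambda\,(1+z(t))^{n_0}\,(1+\Delta(t)).\tag{3.7}$$

Suppose that $z(t)\le1$ and $\lambda\le\varepsilon\mu^*$. If $\varepsilon$ is small enough, (3.7) gives $\Delta(t)\le C\varepsilon$. Since $X_o\le W_o$, Lemma 3(ii) then gives $EX_o(\mathcal C_t)\le C\varepsilon$. The node $o$ was arbitrary. So, for a small $\varepsilon$ that does not depend on $\Lambda$, the inequality $z(t)\le1$ implies $z(t)\le1/2$. As $z$ is continuous and $z(0)=0$, it follows that $z(t)\le1/2$ for all $t$.

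Finally, suppose that $q_x\ge\ell$. Then $Z_x(q)\ge\ell^m\ge\ell^p$. If $a\ge1$, every $\zeta$ with $|\zeta-\Pi x|\le\log\ell$ has $Y_\zeta(q)\ge1$. Thus $\Psi(q)\ge c(\log\ell)^a-C$, which also holds trivially if $a=0$. Markov's inequality for $X_x(\mathcal C_t)$ completes the proof of Proposition 1. $\square$

**4. Cascades in the overloaded network.** Throughout this section $\lambda>\mu$, and constants may depend on the rates as well as the teams. It is convenient to start the empty network at a negative time.

4.1. *Each layer outlasts the one before it.* Put

$$\delta=\lambda-\mu,\qquad\gamma=1+\min\Big\{1,\frac{\delta}{4\mu^*}\Big\},\qquad\eta=\frac{\delta(\gamma-1)}{50}.$$

Call node $x$ *$s$-regular* if, for each of its three clocks and all $t\ge s$, the number of rings in $(0,t]$ is within $\eta t$ of its mean. By Chernoff's bound,

$$P(x\text{ is not }s\text{-regular})\le Ce^{-cs}.\tag{4.1}$$

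LEMMA 4. *Let $s\le\tau\le\gamma s$. Suppose that $x$ is $s$-regular and is not helped at any time in $[\tau,4s]$. Then $Q_x(t)\ge2\eta s$ for $4s\le t\le4\gamma s$. If $\tau=s$, the same holds for $\gamma s\le t\le4\gamma s$.*

PROOF. For $\tau\le t\le4\gamma s\le 8s$,

$$Q_x(t)\ge A_x(\tau,t]-S_x(\tau,t]-S_x^*(4s,t\vee4s]\ge\delta(t-\tau)-\mu^*(t-4s)^+-48\eta s .$$

If $t\ge4s$, the right side is at least $2\delta s-\delta s-48\eta s\ge2\eta s$. If $\tau=s$ and $\gamma s\le t\le4s$, it is at least $\delta(\gamma-1)s-48\eta s=2\eta s$. $\square$

To start a cascade we need some busy nodes. Say that $x$ is *$s$-seeded* if during $(-s,0]$ it has no service rings and more than $4(\mu^*+2\eta)s$ arrivals. For $s\ge1$ this has probability at least $e^{-Cs}$, and it is independent of all rings after time $0$. A node that is $s$-seeded and $s$-regular is busy throughout $[0,4s]$.

We also need regions that deny help to their own nodes. The construction below is of the kind used in the nonerosion half of Toom's theorem [14].

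LEMMA 5. *Given finitely many finite sets $U\subset\mathbb R^n$, there is a compact set $K\supset[0,1]^n$ with the following property. For each of the sets $U$, each $y$ in its convex hull and each $x\in K$, there are $h\in U$ and $t\in[0,|U|]$ with $x+h\in K+ty$.*

PROOF. Let $K$ consist of the points $x_0+\sum_ht_hh$, where $x_0\in[0,1]^n$, $h$ runs over the union of the sets, and $0\le t_h\le2$. Write $x$ in this form. If $t_h\le1$ for some $h\in U$, take that $h$ and $t=0$.

Otherwise write $y=\sum_{g\in U}\alpha_gg$ as a convex combination. Choose $h$ with $\alpha_h$ largest, and let $t=1/\alpha_h\le|U|$. In $x+h-ty$ the coefficient of $h$ is unchanged, and that of any other $g\in U$ is $t_g-\alpha_g/\alpha_h\in[0,2]$. $\square$

4.2. *A cascade through $n$ layers.*

PROPOSITION 2. *There are $s_0$ and $C$ such that, for all $n\ge1$, all $s\ge s_0$ and all sufficiently large $t$,*

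$$P\big(Q_0(t)\ge2\eta\gamma^{n-1}s\big)\ge\exp(-Csn^b).$$

*The same holds for the network on any $\Lambda$ containing $\{x:\|x\|\le Rn\}$.*

PROOF. Let $E$ be an affine subspace of dimension $b$ meeting the hull of every team. Apply Lemma 5 to the sets $U\times\{1\}\subset\mathbb R^{d+1}$, and let $\mathcal T=K+\operatorname{span}(E\times\{1\})$. If $(x,i)\in\mathcal T$, then every team has a member $h$ with $(x+h,i+1)\in\mathcal T$. For $0\le j\le n$, define the layers

$$D_j=\{x\in\mathbb Z^d:(x,n-j)\in\mathcal T,\ \|x\|\le R(n-j)\}.$$

Then $D_n=\{0\}$, and no node of $D_j$ is helped while all of $D_{j-1}$ is busy. Each layer lies within a bounded distance of a translate of $E$, so $|D_j|\le Cn^b$.

Let $s_j=\gamma^js$, and start the empty network at time $-s$. Suppose that the nodes of $D_0$ are $s$-seeded and $s$-regular, and that the nodes of $D_j$ are $s_{j-1}$-regular for $1\le j\le n$. By Lemma 4 and induction, all of $D_j$ is busy throughout $[s_j,4s_j]$, and $Q_0(s_n)\ge2\eta s_{n-1}$.

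The seeding has probability at least $\exp(-Csn^b)$. The regularity conditions are independent for distinct nodes, and for a node in several layers only the first condition matters. By (4.1), if $s_0$ is large, they all hold with probability at least

$$\exp\Big(-Cn^b\sum_{j\ge0}e^{-cs_j}\Big)\ge\exp(-Cn^b).$$

Later times are covered because $Q(t)$ increases stochastically. $\square$

4.3. *A ray lets the cascade run forever.*

PROPOSITION 3. *If (2.1) fails, the overloaded network is unstable for every $\mu^*$.*

PROOF. There is a $u\ne0$ such that the hull of each team $U$ contains a point $t_Uu$ with $t_U\ge0$. Rescale $u$ so that $|U|t_U\le1$ for all $U$. Apply Lemma 5 to the teams, and define the blocks

$$B_n=\mathbb Z^d\cap\big(K-[n,n+1]u\big).$$

They are nonempty and have bounded size. By Lemma 5, no node of $B_n$ is helped while all of $B_{n-1}\cup B_n$ is busy.

Let $s_n=\gamma^n$. Let $G_n$ be the event that all nodes of $B_n$ are $s_{n-1}$-regular and that, for some $\tau\in[s_{n-1}+1,s_n]$, every $x\in B_n$ satisfies

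(a) $x$ has an arrival and no service ring in $(\tau-1,\tau]$;

(b) $A_x(\tau,t]\ge S_x(\tau,t]$ for all $t\ge\tau$.

We first show that $\sum_nP(G_n^c)<\infty$. Write $s=s_{n-1}$, and try about $c\sqrt s$ values of $\tau$, spaced $\sqrt s+1$ apart. If (b) is required only for $t\le\tau+\sqrt s$, the trials are independent. Each succeeds with probability bounded away from zero, because $A_x-S_x$ has positive drift and $|B_n|$ is bounded. The probability that the inequality in (b) fails at some $t>\tau+\sqrt s$, for some trial and some node, is at most $C\sqrt s\,e^{-c\sqrt s}$. Together with (4.1), this gives $P(G_n^c)\le Ce^{-c\sqrt s}$, which is summable in $n$.

Now suppose that $G_n$ occurs and that $B_{n-1}$ is busy throughout $[s_{n-1},4s_{n-1}]$. By (a), all of $B_n$ is busy at time $\tau$. No node of $B_n$ can be the first to empty during $(\tau,4s_{n-1}]$: until that moment none of them is helped, and (b) holds. So $B_n$ is busy and unhelped throughout $[\tau,4s_{n-1}]$. By Lemma 4 it is then busy throughout $[s_n,4s_n]$, and $Q_x(4s_n)\ge2\eta s_{n-1}$ for $x\in B_n$.

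Choose $k$ so large that, with probability at least $1/2$, the nodes of $B_k$ are $s_k$-regular and $G_n$ occurs for all $n>k$. Start the empty network at time $-s_k$. Independently, $B_k$ is $s_k$-seeded with positive probability. By induction and translation invariance, $P(Q_0(4s_n)\ge2\eta s_{n-1})$ is bounded away from zero as $n\to\infty$. Thus $Q_0(t)$ is not tight. $\square$

4.4. *Summary of stability and rough asymptotics.* Let $\varepsilon$ be the constant in Proposition 1 for $p=1$.

THEOREM 1. *Let $\lambda>\mu$. The network is stable for some $\mu^*$ if and only if no ray from the origin meets the convex hull of every team. In that case it is stable whenever $\lambda\le\varepsilon\mu^*$.*

PROOF. Combine Propositions 1 and 3. $\square$

THEOREM 2. *Let $\lambda>\mu$ and suppose that the network is stable. Then every stationary distribution satisfies the lower bound in (2.2). In particular,*

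$$\lim_{\ell\to\infty}\frac1\ell\log\pi(Q_0\ge\ell)=0 .$$

*If $\lambda\le\varepsilon\mu^*$, then $\pi$ also satisfies the upper bound in (2.2).*

PROOF. For the lower bound, apply Proposition 2 with $s=s_0$ and $n=\lceil C\log\ell\rceil$, and recall that every stationary distribution dominates $\pi$. For the upper bound, note that (2.1) holds by Theorem 1, and let $t\to\infty$ in Proposition 1. $\square$

In the corollaries, $\asymp$ means that the ratio of the two sides stays between positive constants for large $\ell$. Note that $a\ge1$ implies (2.1), since no ray meets two opposite open half-spaces.

COROLLARY 1. *Let $\lambda>\mu$, and let a node be helped when at least $j$ of its $2d$ nearest neighbors are idle, $1\le j\le 2d$. If $j>d$, the network is unstable for every $\mu^*$. If $j\le d$ and $\lambda\le\varepsilon\mu^*$, it is stable and*

$$-\log\pi(Q_0\ge\ell)\asymp(\log\ell)^{d-j+1}.$$

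PROOF. The teams are the $j$-element sets of signed unit coordinate vectors. If $j>d$, every team contains an opposite pair. Its hull then contains $0$, and (2.1) fails.

Let $j\le d$. Every team either contains an opposite pair or uses one of the first $d-j+1$ axes. So the span of those axes meets every hull, and $b\le d-j+1$. Any vector with at least $j$ nonzero coordinates is a clearing direction. This includes every nonzero vector $(g(1),\dots,g(d))$ with $g$ a polynomial of degree at most $d-j$. Hence $a\ge d-j+1$. $\square$

COROLLARY 2. *Let $\lambda>\mu$, and let a node be helped when at least one of its $d$ neighbors in the positive coordinate directions is idle. If $d=1$, the network is unstable for every $\mu^*$. If $d\ge2$ and $\lambda\le\varepsilon\mu^*$, it is stable and*

$$-\log\pi(Q_0\ge\ell)\asymp(\log\ell)^{d-1}.$$

PROOF. For $d=1$ the positive half-line violates (2.1). For $d\ge2$, the hyperplane $\sum_ix_i=1$ contains every team, so $b\le d-1$. Every nonzero vector with $\sum_iv_i=0$ has a positive coordinate, so $a\ge d-1$. $\square$

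REMARK. Theorem 1 and the lower bound in Theorem 2 cover every rule. The upper bound needs strong help, and we have not shown that it persists up to the stability threshold. There are also rules with $\max(a,1)<b$, for which (2.2) leaves the exponent undetermined. The case $\lambda=\mu$ is not treated here.

**5. Other networks with the same behavior.** The heavy tail is already visible in finite networks. Let $\Lambda_N=\{x:\|x\|\le N\}$, and assume (2.1) and $\mu<\lambda\le\varepsilon\mu^*$. By Lemma 2 every group has an exposed node, so the network on $\Lambda_N$ is irreducible. By Proposition 1 it is positive recurrent. Its steady state $\pi_N$ satisfies the upper bound in (2.2) with constants independent of $N$.

For large $N$, Proposition 2 gives the lower bound in (2.2) for all $\ell\le e^{cN}$. Taking instead $n=\lfloor N/R\rfloor$ and letting $s\to\infty$, it gives

$$\limsup_{\ell\to\infty}\ -\frac1\ell\log\pi_N(Q_0\ge\ell)\le Ce^{-cN}.$$

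So the decay rate studied in [6] is at most exponentially small in the width of the network, and geometric decay cannot set in before the level is exponentially large. The idle nodes outside $\Lambda_N$ are essential. On a finite torus there is positive probability that all nodes become busy and stay busy forever, because $A_x-S_x$ has positive drift.

Next we restore Jackson routing. Suppose that a customer served at $x$ moves to $x+h$ with probability $r_h$, for $h$ in a finite set, and leaves with probability $1-r$, where $r=\sum_hr_h<1$. Let $\lambda$ now denote the exogenous arrival rate, and label every service ring with a destination. The routed network lies between two networks without routing:

- Ignoring the routed arrivals gives a smaller network with rates $(\lambda,\mu,\mu^*)$.
- Counting every ring labeled $y$ as an arrival at $y$, and serving only at rings labeled "leave" while helped, gives a larger network with rates $(\lambda+r\mu^*,\,0,\,(1-r)\mu^*)$.

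Both comparisons are checked one ring at a time, as in Section 2. Hence, if $\lambda>\mu$, the instability in Theorem 1 and the lower bound in Theorem 2 hold for any routing. If (2.1) holds and

$$\lambda+r\mu^*\le\varepsilon(1-r)\mu^*,$$

then the bound of Proposition 1 holds for the routed network. Any limit of the time-averaged laws is then a stationary distribution. When $\lambda>\mu$ it satisfies both bounds in (2.2), so Corollaries 1 and 2 hold for these modified Jackson networks as well.
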